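# Peaceable Queens on the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $t(n)$ be the largest $t$ such that $t$ white and $t$ black queens can be placed on the $n\times n$ toroidal board with no queen attacking a queen of the other colour. We determine $t(n)$ exactly for every even $n$. In particular, $t(n)=\frac{2-\sqrt3}{2}n^2+O(n)$ for even $n$, and the so-called plaids are optimal up to two queens. This confirms a conjecture of Clinch, Drescher, Huynh and Saffidine. We also show that every nearly optimal placement on the even torus is close to a plaid. For odd $n$, we improve the upper bound from $n^2/8$ to $97n^2/864$. The proofs are elementary and do not use a computer.

## 1 Introduction

In this paper we solve the peaceable queens problem on toroidal boards of even order. The problem asks for two armies of queens, of equal and largest possible size, which do not attack each other. On the ordinary board it goes back to Ainley [1] in 1977. It was posed again by Bosch [2] and popularised by Sloane [8]. On the torus the diagonals wrap around the edges of the board. The resulting numbers $t(n)$ form the sequence A279405 of [7], and were known only for $n\le 12$, by computations of Zabolotskiy and Huchala.

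Our results are the following.

- **(R1)** *Exact formula.* We give a closed formula for $t(n)$, valid for every even $n$ (Theorem 3.2).
- **(R2)** *Stability.* On the even torus, each nearly optimal placement is close to a plaid, a construction described in Definition 3.1 (Theorem 3.3).
- **(R3)** *Odd orders.* For each odd $n$ we have $t(n)\le\frac{97}{864}n^2<0.1123n^2$ (Theorem 3.4).

We do not determine the asymptotics for the odd torus or for the ordinary board; see Section 9.

### 1.1 Work on peaceable queens

For the ordinary board, Ainley's construction gives armies of size $\lfloor 7n^2/48\rfloor$. Yao and Zeilberger [9] gave evidence that the constant $7/48$ is optimal. Kane [6] studied armies of unequal sizes.

The work closest to ours is that of Clinch, Drescher, Huynh and Saffidine [3]. They discovered that the toroidal problem depends strongly on the parity of $n$. For large $n$ they obtained
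$$0.1339n^2\le t(n)\le 0.1402n^2\quad(n\text{ even}),\qquad 0.0833n^2\le t(n)\le 0.125n^2\quad(n\text{ odd}).$$
Their lower bound for even $n$ comes from plaids. Their local search found placements that beat the best plaid, though only by one or two queens, and they conjectured that plaids are essentially optimal. Our formula shows that the gain is never more than two, and says exactly when a gain occurs.

### 1.2 The role of parity

The upper bounds in [3] come from numerical solutions of non-linear programs. These programs record how often lines of two different directions meet, and they distinguish even from odd diagonals. We start from the same information, from which we extract a few explicit inequalities.

The new ingredient for even $n$ is to record the parities of the rows and columns as well. We show that in a good placement, up to symmetry, the white rows and white columns are concentrated on the even positions. Every even diagonal then meets many cells that White could use, so it is expensive to give such a diagonal to Black. This loss is large enough to yield an exact result.

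For odd $n$, the new ingredient is a pair of parity identities, on four and on six cells.

### 1.3 Organisation of the paper

Section 2 sets up the notation. In Section 3 we describe the constructions and state our results. In Section 4 we prove a counting lemma and state a structure lemma, whose proof occupies Section 5. The exact formula and the stability theorem are deduced in Sections 6 and 7. Section 8 treats the odd torus, and Section 9 lists open questions.

## 2 Basic definitions and notation

### 2.1 Line colourings

The *cells* of the board are the pairs $(x,y)\in\mathbb Z_n^2$. The *rows*, *columns*, *diagonals* and *antidiagonals* are the level sets of $x$, $y$, $x-y$ and $x+y$, respectively. These are the $4n$ *lines*. Diagonals and antidiagonals are called *slanted*.

A *line colouring* colours each line white or black. A cell is *white* if its four lines are white, and *black* if its four lines are black. We write $W$ and $B$ for the numbers of white and black cells.

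Queens on white cells do not attack queens on black cells. Conversely, given two peaceable armies, colour a line white exactly when it contains a white queen. Each queen then stands on a cell of its own colour. Hence
$$t(n)=\max\min\{W,B\},$$
where the maximum is over all line colourings.

### 2.2 Inequalities for four events

We need two standard inequalities. They are forms of the triangle and pentagonal inequalities; see [4].

**Lemma 2.1.** *Suppose that $A_1,\dots,A_4$ are events, and let $p_i=\mathbb P[A_i]$ and $p_{ij}=\mathbb P[A_i\cap A_j]$. Let $\pi_4$ be the probability that all four occur, and $\pi_0$ the probability that none occurs. Then*

1. $\pi_4+\pi_0\le 1-(p_1+p_2+p_3)+(p_{12}+p_{13}+p_{23})$, *and*
2. $3\pi_4+\pi_0\le 1-\sum_ip_i+\sum_{i<j}p_{ij}$.

*Proof.* For $N=0,1,2,3,4$, the expression $1-N+\binom N2$ equals $1,0,0,1,3$. Take its expectation, where $N$ counts the events that occur among the first three, or among all four. ∎

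### 2.3 The even torus

From here until the end of Section 7, $n=2m$ is even. The *parity* of a line is the parity of the value of $x$, $y$, $x-y$ or $x+y$ on it. For $\sigma\in\{0,1\}$, let $H_\sigma$ be the set of the $2m^2$ cells with $x+y\equiv\sigma\pmod 2$. It is partitioned by the $m$ diagonals of parity $\sigma$, and also by the $m$ antidiagonals of parity $\sigma$. The following is immediate.

**Fact 2.2.**

1. *A slanted line meets each row and each column exactly once. On an even slanted line, the $m$ cells in even rows are exactly the cells in even columns.*
2. *A diagonal and an antidiagonal of the same parity meet in exactly two cells.*

Given a line colouring, $r_i$ and $c_i$ denote the numbers of white rows and white columns of parity $i$.

## 3 Plaids and the statements of the main results

**Definition 3.1** (Parity colourings and plaids). A *parity colouring* is a line colouring in which all even slanted lines are white and all odd slanted lines are black. A *plaid* is a parity colouring with $r_1=c_1=0$.

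The plaids of [3] are those in which the black even rows and columns come first. This makes no difference to the sizes of the armies, since every parity colouring satisfies
$$W=r_0c_0+r_1c_1,\qquad B=(m-r_0)(m-c_1)+(m-c_0)(m-r_1).\tag{1}$$

Set
$$k:=\lfloor(\sqrt3-1)n\rfloor,\qquad q:=n-k,\qquad w:=\lfloor k^2/4\rfloor.$$
The best plaid with $r_0+c_0=K$ has $W=\lfloor K^2/4\rfloor$ and $B=m(n-K)$. For $0\le K\le n$, we have $K^2/4\le m(n-K)$ if and only if $K\le k$. So the largest value of $\min\{W,B\}$ over all plaids is
$$p(n):=\max\{w,\ m(q-1)\}.$$
Define
$$T(n):=\max\Big\{p(n),\ \ \min\{w+1,\,(m-1)q\},\ \ \min\{w+2,\,(m-1)q-\lfloor q/2\rfloor\}\Big\}.\tag{2}$$

We can now state our main result.

**Theorem 3.2** (Exact formula). *For every even $n$ we have $t(n)=T(n)$. In particular,*
$$p(n)\le t(n)\le p(n)+2\qquad\text{and}\qquad t(n)=\tfrac{2-\sqrt3}{2}\,n^2+O(n).$$

It is accompanied by a description of the nearly optimal colourings.

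**Theorem 3.3** (Stability). *There is an absolute constant $C$ with the following property. Suppose that $n$ is even, $\varepsilon>0$, and a line colouring satisfies $\min\{W,B\}\ge(\frac{2-\sqrt3}{2}-\varepsilon)n^2$. Then, after possibly exchanging the colours and translating the board, it can be turned into a plaid by recolouring at most $C\varepsilon n$ lines.*

Our last result concerns odd orders.

**Theorem 3.4** (Odd torus). *For every odd $n$ we have $t(n)\le\frac{97}{864}n^2$.*

### 3.1 Examples

Take a parity colouring with $r_0=\lceil k/2\rceil$ and $c_0=\lfloor k/2\rfloor$, so that $m-r_0=\lfloor q/2\rfloor$. By (1), the choices $(r_1,c_1)=(1,1)$ and $(r_1,c_1)=(1,2)$ give the second and third terms of (2). The last choice needs $m\ge2$, but for $m=1$ that term is $0$. Therefore
$$t(n)\ge T(n).\tag{3}$$

The first values are as follows. A placement with $74$ queens of each colour for $n=24$ already appears in [3].

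| $n$ | 2 | 4 | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p(n)$ | 0 | 2 | 4 | 8 | 12 | 18 | 25 | 32 | 42 | 50 |
| $T(n)$ | 0 | 2 | 4 | 8 | 12 | 18 | 25 | 32 | 42 | 51 |

| $n$ | 22 | 24 | 26 | 28 | 30 | 32 | 34 | 36 | 38 | 40 |
|---|---|---|---|---|---|---|---|---|---|---|
| $p(n)$ | 64 | 72 | 90 | 100 | 120 | 132 | 153 | 169 | 190 | 210 |
| $T(n)$ | 64 | 74 | 90 | 101 | 120 | 133 | 153 | 170 | 190 | 210 |

**Fact 3.5.** *For every even $n$ we have $T(n)+1\ge\frac{33}{256}n^2=\frac{33}{64}m^2$.*

*Proof.* For $m\le20$, see the tables. For $m\ge21$ there is an integer $K\in[1.4362m,\,1.4843m]$. Both $K^2/4$ and $m(n-K)$ are then at least $\frac{33}{64}m^2$, so already $p(n)+1\ge\frac{33}{64}m^2$. ∎

**Remark 3.6.** The additive constant $2$ in Theorem 3.2 is needed for a positive proportion of even $n$. Let $\theta$ be the fractional part of $(\sqrt3-1)n$, and let $M=\frac{2-\sqrt3}2n^2$. Up to errors $O(1)$, the numbers $w$, $m(q-1)$ and $(m-1)q-\lfloor q/2\rfloor$ equal
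$$M-(\sqrt3-1)\theta m,\qquad M-(1-\theta)m,\qquad M+(\theta-6+3\sqrt3)m.$$
Hence $T(n)=p(n)+2$ for all large $n$ with $\theta$ in a fixed closed subinterval of $(2\sqrt3-3,\,1/\sqrt3)$. The values of $\theta$ are equidistributed, as $\sqrt3$ is irrational.

## 4 A counting lemma and a structure lemma

Fix a line colouring of the even torus. We use the following parameters.

- $u$ and $u'$ are the numbers of black even diagonals and black even antidiagonals.
- $v$ and $v'$ are the numbers of white odd diagonals and white odd antidiagonals.
- $K:=r_0+r_1+c_0+c_1$, $\ G:=n-K$ and $h:=r_0+c_0-m$.
- $W_\sigma$ and $B_\sigma$ are the numbers of white and black cells in $H_\sigma$.
- $Z_\sigma$ is the number of cells of $H_\sigma$ whose row and column are both white.

Thus $Z_0=r_0c_0+r_1c_1$ and $Z_1=r_0c_1+r_1c_0$, and
$$W\le Z_0+Z_1=(r_0+r_1)(c_0+c_1)\le\lfloor K^2/4\rfloor.\tag{4}$$
We also use the rescaled parameters
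$$\alpha:=\frac{u+u'}n,\qquad \beta:=\frac{v+v'}n,\qquad g:=\frac Gn,\qquad \rho:=\frac hm.$$

**Definition 4.1.** A line colouring is *normalised* if $G\ge0$, $\ \alpha+\beta\le1$ and $r_0+c_0\ge r_1+c_1$.

Every colouring can be normalised without changing $\min\{W,B\}$, by using the following operations as needed, in this order.

1. Exchanging the colours replaces $G$ by $-G$.
2. Translating by $(1,0)$ preserves $G$ and replaces $(\alpha,\beta)$ by $(1-\beta,1-\alpha)$.
3. Translating by $(1,1)$ preserves $G$, $\alpha$ and $\beta$, and exchanges $(r_0,c_0)$ with $(r_1,c_1)$.

**Lemma 4.2** (Counting lemma). *Every normalised colouring satisfies*

- **(C1)** $W_0+B_0\le Z_0+G\min\{u,u'\}$,
- **(C2)** $W_1+B_1\le Z_1+G(m-\max\{v,v'\})$,
- **(C3)** $3W_0+B_0\le Z_0+G(u+u'-m)+2(m-u)(m-u')$,
- **(C4)** $3W_1+B_1\le Z_1+G(m-v-v')+2vv'$,
- **(C5)** $B_0\le2uu'$ *and* $W_1\le2vv'$,
- **(C6)** $W_0\le Z_0-\max\{h,0\}\cdot\max\{u,u'\}$,
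- **(C7)** $W_0+B_0\le Z_0-h(u+u')+2uu'$.

*Proof.* Choose a uniformly random cell of $H_\sigma$. Consider the events that its row, column, diagonal and antidiagonal are white. The probabilities of the first two events add up to $1-g$, and their intersection has probability $z:=Z_\sigma/(2m^2)$. By Fact 2.2, each of the other five pairs of events is independent.

Let $d$ and $d'$ be the probabilities of the last two events. Lemma 2.1 gives
$$\pi_4+\pi_0\le z+g(1-d),\qquad \pi_4+\pi_0\le z+g(1-d'),$$
$$3\pi_4+\pi_0\le z+g(1-d-d')+dd'.$$
We have $(d,d')=(1-\frac um,1-\frac{u'}m)$ for $\sigma=0$, and $(d,d')=(\frac vm,\frac{v'}m)$ for $\sigma=1$. Multiplying by $2m^2$ gives (C1)–(C4). Property (C5) follows from Fact 2.2(2).

Let $X$ be the set of cells counted by $Z_0$. An even slanted line has $m$ cells with both coordinates even. Of these, $r_0$ lie in white rows and $c_0$ lie in white columns. So the line contains at least $h$ cells of $X$. The white cells of $H_0$ are the cells of $X$ that lie on no black slanted line. As parallel lines are disjoint, we get (C6).

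Last, let $Y$ be the set of the $2uu'$ cells of $H_0$ with both slanted lines black. At least $h(u+u')-|X\cap Y|$ cells of $X$ lie on a black slanted line. Hence
$$W_0\le Z_0-h(u+u')+|X\cap Y|.$$
Adding $B_0\le|Y\setminus X|$ gives (C7). ∎

The next lemma is the key to both Theorem 3.2 and Theorem 3.3. In particular, it shows that in a good colouring the negative term of (C7) is at least as large as the positive one.

**Lemma 4.3** (Structure lemma). *Suppose that a normalised colouring satisfies $\min\{W,B\}\ge\frac{33}{256}n^2$. Then*
$$\tfrac16<g<\tfrac27,\qquad \alpha<\tfrac14,\qquad \beta<\tfrac1{11},\qquad \rho>\tfrac25.$$

## 5 Proof of the structure lemma

We first rescale the counting lemma. We repeatedly use
$$\min\{u,u'\}\le\alpha m\le\max\{u,u'\},\qquad uu'\le\alpha^2m^2,\qquad (m-u)(m-u')\le(1-\alpha)^2m^2,$$
and the corresponding bounds for $v$, $v'$ and $\beta$.

By (4) we have $(Z_0+Z_1)/(2m^2)\le(1-g)^2/2$. Also by (4), $(1-g)^2\ge\frac{33}{64}>(\frac57)^2$, so $0\le g<\frac27$.

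Add (C1) and (C2), and divide by $2m^2$. This gives
$$\tfrac{33}{64}\le\tfrac12(1+g^2)+g(\alpha-\beta).$$
Hence $g>0$. Since $\frac1{64g}+g\ge\frac14$, we obtain
$$\alpha-\beta\ge\frac1{64g}-\frac g2\ge\frac14-\frac{3g}2.\tag{5}$$
In the same way, (C3) and (C4) give
$$\tfrac{33}{32}\le\tfrac12(1-g)^2+2g(\alpha-\beta)+(1-\alpha)^2+\beta^2,\tag{6}$$
while (C7) and (C2) give
$$\frac{33}{64}\le\frac{W+B}{2m^2}\le\frac{1+g^2}2-g\beta-\alpha(\rho-\alpha).\tag{7}$$

Next, $r_0+c_0=(1+\rho)m$ and $r_1+c_1=(1-2g-\rho)m$. As the colouring is normalised, $\rho+g\ge0$. Moreover,
$$\frac{Z_0}{2m^2}\le\frac{(1+\rho)^2+(1-2g-\rho)^2}8=\frac{(1-g)^2+(\rho+g)^2}4.$$
Now use $W=W_0+W_1$ together with (C5) and (C6). We get
$$\tfrac{33}{32}\le(1-g)^2+(\rho+g)^2-2\alpha\max\{\rho,0\}+4\beta^2.\tag{8}$$

**Claim 5.1.** *We have $\alpha+\beta<\frac5{12}$.*

*Proof of Claim 5.1.* Write $\delta=\alpha-\beta$ and $\Delta=1-\alpha-\beta\ge0$. Then $(1-\alpha)^2+\beta^2=\frac12((1-\delta)^2+\Delta^2)$, so (6) reads
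$$\Delta^2\ge\tfrac1{16}+2g-g^2+\delta(2-\delta-4g).$$
The right-hand side is concave in $\delta$, and $\frac14-\frac{3g}2\le\delta\le1$ by (5). Its values at the two endpoints are
$$\tfrac12-\tfrac54g+\tfrac{11}4g^2\ge\tfrac{63}{176}\qquad\text{and}\qquad\tfrac{17}{16}-2g-g^2>\tfrac25,$$
where the second bound uses $g<\frac27$. Both exceed $(\frac7{12})^2$. Thus $\Delta>\frac7{12}$. ∎

**Claim 5.2.** *We have $\rho\ge\alpha$.*

*Proof of Claim 5.2.* Suppose that $\rho<\alpha$. If $\rho\ge0$, then
$$(\rho+g)^2-2\alpha\rho\le(\rho+g)^2-2\rho^2=2g^2-(\rho-g)^2\le2g^2.$$
If $-g\le\rho<0$, then $(\rho+g)^2\le g^2$. In both cases (8) gives
$$4\beta^2\ge\tfrac1{32}+2g-3g^2=4\Big(\frac1{12}+\frac{3g}4\Big)^2+\frac1{288}+\frac{3g}4(2-7g).$$
As $g<\frac27$, we get $\beta\ge\frac1{12}+\frac{3g}4$. By (5), it follows that $\alpha+\beta=(\alpha-\beta)+2\beta\ge\frac5{12}$. This contradicts Claim 5.1. ∎

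We can now derive the stated bounds. By Claim 5.2 and (7),
$$2g\beta\le g^2-\tfrac1{32}.\tag{9}$$
So $g\ge1/\sqrt{32}>\frac16$, and
$$\beta\le\frac g2-\frac1{64g}\le\frac17-\frac7{128}<\frac1{11}.$$

Inequality (9) also gives $2\beta<g$, and hence $4\beta^2\le2g\beta\le g^2-\frac1{32}$. Substituting into (8), we get
$$(\rho+g)^2\ge\tfrac1{16}+2g-2g^2=\big(\tfrac25+g\big)^2-\big(3g^2-\tfrac65g+\tfrac{39}{400}\big).$$
The last bracket is convex in $g$, and it is negative at $g=\frac16$ and at $g=\frac27$. As $\rho+g\ge0$, we conclude that $\rho>\frac25$.

Finally, $\beta^2-2g\beta\le0$, so (6) implies
$$\tfrac{33}{32}\le\tfrac12(1-g)^2+2g\alpha+(1-\alpha)^2.$$
The right-hand side is convex in each variable separately. So its maximum over $(g,\alpha)\in[\frac16,\frac27]\times[\frac14,1]$ is attained at a corner. The values at the corners are $\frac{143}{144}$, $\frac{753}{784}$, $\frac{49}{72}$ and $\frac{81}{98}$, all less than $1$. Hence $\alpha<\frac14$. This proves Lemma 4.3. ∎

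## 6 Proof of the exact formula

In this section we prove Theorem 3.2. Write $T=T(n)$. By (3), it suffices to derive a contradiction from a normalised colouring with
$$\min\{W,B\}\ge T+1.$$
By Fact 3.5, the structure lemma applies to this colouring.

We first show that there is very little room in the counting lemma. Set $s:=\alpha m=(u+u')/2$, and define the *losses*
$$L_0:=Z_0-W_0-B_0,\qquad L_1:=Z_1+Gm-W_1-B_1.$$
By (C7) and $\rho>\alpha$, we have $L_0\ge2s(h-s)\ge0$. By (C2), we have $L_1\ge0$. From (4) and $K=2m-G$ we get
$$2T+2\le W+B\le m^2+\lfloor G^2/4\rfloor-L_0-L_1.\tag{10}$$

Since $W>w$, inequality (4) also gives $K\ge k+1$, that is, $G\le q-1$. Set $j:=\lceil k/2\rceil$. Then
$$m^2+\lfloor(q-1)^2/4\rfloor=\lfloor(k+1)^2/4\rfloor+m(q-1)=w+j+m(q-1)\le2T+j.$$
Comparing with (10), we obtain
$$L_0+L_1+\Big(\lfloor(q-1)^2/4\rfloor-\lfloor G^2/4\rfloor\Big)\le j-2.\tag{11}$$
All three summands on the left are non-negative. We also note that
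$$j\le\tfrac45m\qquad\text{for }m\ge5.\tag{12}$$
For $m=5,6,7$ we have $j=4,4,5$, and for $m\ge8$ this follows from $j\le(\sqrt3-1)m+\frac12$.

The next two claims show that the two armies occupy different halves of the board.

**Claim 6.1.** *We have $B_0=0$.*

*Proof of Claim 6.1.* Otherwise $u,u'\ge1$ by (C5), so $s\ge1$. As $\alpha<\frac14$, we have $m\ge5$. The number $h-s=(\rho-\alpha)m$ is a multiple of $\frac12$ and exceeds $\frac3{20}m\ge\frac34$. So $h-s\ge1$. Now $(s-1)(h-s-1)\ge0$ gives $s(h-s)\ge h-1$. By (12),
$$L_0\ge2h-2>\tfrac45m-2\ge j-2.$$
This contradicts (11). ∎

**Claim 6.2.** *We have $W_1=0$.*

*Proof of Claim 6.2.* Otherwise $v,v'\ge1$ by (C5). If $\max\{v,v'\}\ge2$, then (C2) gives $L_1\ge2G$. If $v=v'=1$, then (C4) gives $L_1\ge2G-2+2W_1\ge2G$.

Since $\frac1m\le\beta<\frac1{11}$, we have $m\ge12$, and so $G>n/6\ge4$. The function
$$x\mapsto\lfloor x^2/4\rfloor-2x=\lfloor(x-4)^2/4\rfloor-4$$
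is non-decreasing on the integers $x\ge4$. As $G\le q-1$, inequality (11) yields
$$j-2\ge\lfloor(q-1)^2/4\rfloor-\big(\lfloor G^2/4\rfloor-2G\big)\ge2(q-1).$$
But $q\ge(4-2\sqrt3)m>m/2$. So $j\ge2q>m$, contrary to (12). ∎

By Claims 6.1 and 6.2,
$$W\le r_0c_0+r_1c_1,\qquad B\le(m-r_0)(m-c_1)+(m-c_0)(m-r_1).\tag{13}$$
It remains to determine the numbers of white rows and columns.

**Claim 6.3.** *We have $K\le k+3$.*

*Proof of Claim 6.3.* Otherwise $0\le G\le q-4$. Then (11) gives
$$\frac{3q-8}2=\frac{(q-1)^2-1-(q-4)^2}4\le j-2\le\frac{k-3}2.$$
As $k=2m-q$, this says that $4q\le2m+5$. Since $q$ and $m$ are integers, $q\le m/2+1$.

Consequently $m/3<G\le m/2-3$, which forces $m>18$. Also $k\ge\frac32m-1$. By (10),
$$\frac98m^2-\frac32m+2\le\frac{k^2+3}2\le2w+2\le m^2+\frac{G^2}4\le m^2+\frac{(m-6)^2}{16}.$$
This simplifies to $m^2-12m-4\le0$, which is false for $m>18$. ∎

**Claim 6.4.** *We have $r_0+c_0=k$.*

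*Proof of Claim 6.4.* Write $a=r_0+c_0$. By (13), $m(n-a)\ge B>m(q-1)$. Hence $a\le k$.

Suppose that $a\le k-1$. Since $a=(1+\rho)m>1.4m$ and $k<1.47m$, we have $m\ge15$. In particular $k\ge9$. The function $x\mapsto x^2+(K-x)^2$ is increasing for $x\ge K/2$, and $a\ge K/2$ by normalisation. As $k+1\le K\le k+3$, inequality (13) gives
$$W\le\frac{a^2+(K-a)^2}4\le\frac{(k-1)^2+16}4\le\frac{k^2}4.$$
So $W\le w$, a contradiction. ∎

We now know that $r_0c_0\le w$ and $r_1+c_1\le3$. As $W>w$, we must have $r_1c_1\ge1$. By the symmetry between rows and columns, we may assume that $(r_1,c_1)$ is $(1,1)$ or $(1,2)$. In both cases (13) gives $B\le(m-1)q$.

If $W\le w+1$, then $\min\{W,B\}$ is at most the second term of (2). Otherwise $(r_1,c_1)=(1,2)$, $r_0c_0=w$ and $W=w+2$. Then $r_0\le\lceil k/2\rceil$, and (13) gives
$$B\le(m-1)q-(m-r_0)\le(m-1)q-\lfloor q/2\rfloor.$$
So $\min\{W,B\}$ is at most the third term of (2). Either way $\min\{W,B\}\le T$. This contradiction proves Theorem 3.2. ∎

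## 7 Proof of stability

In this section we prove Theorem 3.3. Set $\gamma:=2-\sqrt3$ and $\tau:=\gamma/2$, and note that
$$4\tau=(1-\gamma)^2=\tfrac12(1+\gamma^2).$$
There are only $4n$ lines, so by taking $C\ge800$ we may assume that $\varepsilon\le0.005$. Then $\tau-\varepsilon>\frac{33}{256}$. Normalise the colouring and apply Lemma 4.3. All implicit constants below are absolute.

By (4), $(1-g)^2\ge(1-\gamma)^2-4\varepsilon$, so $g\le\gamma+O(\varepsilon)$. By Lemma 4.3 and the second inequality of (7),
$$0\le\frac\beta6+\frac{3\alpha}{20}\le g\beta+\alpha(\rho-\alpha)\le\frac{g^2-\gamma^2}2+4\varepsilon.$$
Therefore $g=\gamma+O(\varepsilon)$ and $\alpha,\beta=O(\varepsilon)$.

By (C5) and (C6), we have $Z_0\ge W-2vv'\ge(\tau-O(\varepsilon))n^2$. By (4), we have $Z_0+Z_1\le(\tau+O(\varepsilon))n^2$. Hence $Z_1=O(\varepsilon n^2)$. On the other hand, $r_0,c_0\ge h>\frac25m$, so
$$Z_1=r_0c_1+r_1c_0\ge\tfrac25m(r_1+c_1).$$
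Thus $r_1+c_1=O(\varepsilon n)$. Recolouring the $O(\varepsilon n)$ lines counted by $u,u',v,v',r_1$ and $c_1$ produces a plaid. ∎

## 8 Proof of the bound for the odd torus

In this section $n$ is odd, and we prove Theorem 3.4. Encode a line colouring by functions $f_1,\dots,f_4:\mathbb Z_n\to\{-1,1\}$, with $1$ standing for white. The lines through $(x,y)$ then have colours $f_1(x)$, $f_2(y)$, $f_3(x-y)$ and $f_4(x+y)$. Since $n$ is odd, these four values are pairwise independent for a uniformly random cell.

Let $\mu_i$ be the mean of $f_i$, and set
$$F(x,y):=f_1(x)f_2(y)f_3(x-y)f_4(x+y),\qquad\eta:=\mathbb P[F=-1].$$

Pairwise independence alone allows $\eta=0$ with all the $\mu_i$ equal to $0$, and this gives the value $\frac18$. The following lemma rules out that possibility. Its proof uses sets of cells that meet the lines of several directions evenly. These are analogues modulo $2$ of the switching components of discrete tomography [5].

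**Lemma 8.1.** *If $\eta<\frac19$, then $\mu_i^2>\frac19$ for each $i$.*

*Proof.* For $d\in\mathbb Z_n$, let $A_i(d):=\mathbb E_x[f_i(x+d)f_i(x-d)]$. Fix $d$, and choose $(x,y)$ uniformly at random.

The product of $F$ over the four cells $(x\pm d,y)$, $(x,y\pm d)$ equals
$$f_1(x+d)f_1(x-d)f_2(y+d)f_2(y-d),$$
since every other factor appears twice. Each of the four cells is uniformly distributed, so the product equals $-1$ with probability at most $4\eta$. Taking expectations,
$$A_1(d)A_2(d)\ge1-8\eta>\tfrac19.\tag{14}$$

Now multiply the two such products centred at $(x+d,y)$ and $(x-d,y)$. We find that the product of $F$ over the six cells $(x\pm2d,y)$, $(x\pm d,y\pm d)$ equals $f_1(x+2d)f_1(x-2d)$. Hence $A_1(2d)\ge1-12\eta>-\frac13$. As $2$ is invertible in $\mathbb Z_n$, we have $A_1(d)>-\frac13$ for all $d$. By symmetry, the same holds for $A_2$.

By (14), the numbers $A_1(d)$ and $A_2(d)$ have the same sign. They cannot both be negative, since their product would then be less than $\frac19$. So both lie in $(0,1]$, and (14) shows that both exceed $\frac19$. For uniformly random $x$ and $d$, the elements $x+d$ and $x-d$ are independent. Averaging over $d$ therefore gives $\mu_1^2,\mu_2^2>\frac19$.

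Last, the bijection $(x,y)\mapsto(x-y,x+y)$ exchanges the rows and columns with the slanted lines. So the same argument applies to $\mu_3$ and $\mu_4$. ∎

*Proof of Theorem 3.4.* Let $e_1:=\sum_i\mu_i$, $\ e_2:=\sum_{i<j}\mu_i\mu_j$ and $\lambda:=16\min\{W,B\}/n^2$. We need to show that $\lambda\le\frac{97}{54}$. Exchanging the colours if necessary, we may assume that $e_1=-b$ with $b\ge0$. By the Cauchy–Schwarz inequality,
$$e_2=\tfrac12\Big(b^2-\sum_i\mu_i^2\Big)\le\tfrac38b^2.$$

Lemma 2.1(2), with $p_i=(1+\mu_i)/2$ and $p_{ij}=p_ip_j$, gives $(3W+B)/n^2\le(2+e_1+e_2)/4$. Therefore
$$\lambda\le2-b+e_2.\tag{15}$$
The indicator that a cell is white or black is $\frac1{16}\big(\prod_i(1+f_i)+\prod_i(1-f_i)\big)$, with each $f_i$ evaluated on the corresponding line. Expanding it gives $(W+B)/n^2=(2+e_2-2\eta)/8$. Therefore
$$\lambda\le2+e_2-2\eta.\tag{16}$$

We distinguish four cases.

1. If $b>2$, then the two smallest of the numbers $p_i$ add up to less than $\frac12$. Their product is less than $\frac1{16}$ and is at least $W/n^2$. So $\lambda<1$.
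2. If $\frac29\le b\le2$, then (15) gives $\lambda\le2-b+\frac38b^2\le\frac{97}{54}$, by convexity in $b$.
3. If $b<\frac29$ and $\eta\ge\frac19$, then (16) gives $\lambda\le2+\frac1{54}-\frac29=\frac{97}{54}$.
4. If $b<\frac29$ and $\eta<\frac19$, then $\sum_i\mu_i^2>\frac49$ by Lemma 8.1. So (15) gives $\lambda\le2-b+\frac12b^2-\frac29\le\frac{16}9<\frac{97}{54}$. ∎

## 9 Possible further work

### 9.1 The odd torus

For large odd $n$, the ratio $t(n)/n^2$ now lies between $\frac1{12}-o(1)$ and $\frac{97}{864}$. We do not expect our upper bound to be sharp: the search in [3] found values near $\frac1{11}$. We do not know whether the ratio converges along odd $n$.

### 9.2 The ordinary board

It remains open whether Ainley's constant $\frac7{48}$ is optimal. The upper bound in [3] is $0.1716$. Our argument does not apply directly, because Fact 2.2 fails on the ordinary board. There, whether two lines meet depends on their positions as well as on their parities.
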